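# A dynamic auction for multilateral collaboration with an optimal rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a dynamic auction can find a stable outcome when multilateral contracts are gross complements. If each agent takes part in at most $d$ primitive contracts and valuations are integers of size at most $M$, the optimal number of rounds is of order $d\log M/\log 2d$, up to an additive term that does not depend on $M$. Our auction announces balanced prices and asks each agent for only one demand set per round.

## 1 Introduction

When contracts are complements, a disagreement over one contract can spread through a whole market. Rostek and Yoder (2020) proved that a stable outcome nevertheless exists when utilities are transferable. Huang (2024) designed a dynamic auction for this market, in which agents with integer valuations report all their demand sets. The main theorem of that paper says that the auction reaches a stable outcome in finitely many steps. The number of steps can be exponential in the number of digits of the valuations: starting from zero prices, one contract worth $M$ to Ana and $-M$ to Bob takes $M$ steps.

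This paper asks how many rounds are really needed. Let $d$ be the largest number of primitive contracts that involve one agent. Let $\kappa$ be the number of pairs consisting of an agent and one of her primitive contracts, and let $M$ bound the valuations. We give an auction that finds a stable outcome in

$$O\Big(\min\Big\{\frac{d}{\log 2d}\log M+d^5\kappa^2\log^2\kappa,\ \ d^4\log(\kappa M)\log\log 4\kappa\Big\}\Big)\tag{1.1}$$

rounds (Theorem 2). Each agent reports a single demand set and may break ties as she likes. For valuations that are not integers, the same bound with $M/\varepsilon$ in place of $M$ gives prices within $\varepsilon$ of an equilibrium.

The coefficient $d/\log 2d$ does not depend on the number of agents, and it is optimal up to an absolute constant (Theorem 1). The lower bound holds even for randomized auctions that use unbalanced prices and see all demand sets. It applies, for instance, to every market of bilateral contracts that stays connected when any one agent leaves.

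We do not know whether the additive term in (1.1) is needed. When $\log M$ is small relative to the market, our upper and lower bounds differ by a polynomial in $d$ and logarithmic factors. We count rounds rather than the auctioneer's computations, and our constants are large. Unlike Huang's auction, ours uses fractional prices.

### 1.1 Related literature

Gul and Stacchetti (2000) and Ausubel (2006) designed dynamic auctions for gross substitutes, and Murota, Shioura and Yang (2016) counted the steps of such auctions. Finster et al. (2026) studied the convergence of decentralized dynamics in trading networks.

Paes Leme and Wong (2020) computed equilibrium prices from demand reports by cutting planes. In our market this approach takes on the order of $\kappa$ rounds for each binary digit of precision. That rate cannot be improved for general convex functions of $\kappa$ variables (Nemirovski and Yudin, 1983). Ours is better even with two agents.

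Finding an efficient set of contracts amounts to minimizing a sum of submodular functions. Kolmogorov (2012) solved this problem by submodular flows. Dong et al. (2022) bounded the total number of oracle calls for decomposable convex functions. The closest algorithm is that of Axiotis et al. (2021), who repeatedly replace each summand by the cut function of Devanur et al. (2013). Our Lemmas 2 and 6, and hence the second bound in (1.1), adapt their method to balanced prices. The main contributions here are the first bound in (1.1) and the matching lower bound.

The idea that only polynomially many scales are difficult comes from strongly polynomial flow algorithms (Tardos, 1985). Lemma 11 is a special case of a theorem of Goemans and Ramakrishnan (1995). The lower bound is a counting argument in the tradition of Nisan and Segal (2006).

### 1.2 Measuring disagreements

Huang's auction uses statements such as "Bob signs $u$ only together with $w$." We estimate how much Bob would lose by signing $u$ without $w$. These losses are the capacities of a network, and a maximum flow gives a price adjustment that converges geometrically.

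At most scales the auctioneer can do better, because every such loss is either enormous or negligible at equilibrium. Each agent then behaves as if she had additive values on a lattice of sets. A descending clock extracts about $\log d$ binary digits of these values per round. The obstacle is that a clock for Bob also moves the prices of his partners. We overcome it by letting each agent work on a short window of her contracts, while balanced transfers shield the window from the rest of the market.

Section 2 describes the model. Section 3 shows what the auctioneer can learn from demand reports. Section 4 presents the lower bound and the auction. The longer proofs are in the Appendix.

## 2 Model

### 2.1 Multilateral cooperation

There are finite sets $I$ of agents and $\Omega$ of **primitive contracts**. Each $w\in\Omega$ has a set $N(w)\subseteq I$ of at least two signatories. For $\Phi\subseteq\Omega$, let $\Phi_i=\{w\in\Phi: i\in N(w)\}$. Agent $i$ has a valuation $v_i:2^{\Omega_i}\to\mathbb R$, and her utility is her valuation minus her payments.

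A **contract** is a primitive contract together with payments by its signatories that sum to zero. An **outcome** is a set of contracts with distinct primitive contracts. It is **stable** if no agent gains by dropping some of her contracts, and no nonempty set of new contracts blocks it. A set blocks if every agent involved has an optimal choice, from her old and new contracts, that includes all her new ones. Nobody may sign a primitive contract twice.

Assume that each $\Omega_i$ is nonempty. Let
$$K=\{(i,w):w\in\Omega_i\},\qquad \kappa=|K|,\qquad d=\max_i|\Omega_i|,$$
so that $\kappa\ge2d$. Let $M\ge2$ bound every $|v_i(S)|$. Logarithms are binary, $\|\cdot\|$ is the maximum norm, and all implied constants are absolute.

### 2.2 Competitive equilibria

A price vector $p\in\mathbb R^K$ is **balanced** if $\sum_{i\in N(w)}p_i^w=0$ for every $w$. Let $\mathbb B$ be the space of balanced vectors. Write $p_i(S)=\sum_{w\in S}p_i^w$ and $U_i(S,p)=v_i(S)-p_i(S)$. The maximizers of $U_i(\cdot,p)$ are the **demand sets** of agent $i$, and the maximum is $V_i(p)$. A vector $p\in\mathbb B$ is an **equilibrium price vector** if it supports some $\Phi\subseteq\Omega$, meaning that every $\Phi_i$ is a demand set.

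Define the **loss** $f_i(S,p)=V_i(p)-U_i(S,p)\ge0$. It satisfies
$$|f_i(S,p)-f_i(S,q)|\le d\|p-q\|.\tag{2.1}$$
A set $\Phi$ is **efficient** if it maximizes $\sum_iv_i(\Phi_i)$. The **gap** at $p\in\mathbb B$ is
$$G(p)=\sum_iV_i(p)-\max_\Phi\sum_iv_i(\Phi_i)=\min_\Phi\sum_if_i(\Phi_i,p).$$
The minimum is attained exactly at the efficient sets. Hence $p$ is an equilibrium price vector if and only if $G(p)=0$, and it then supports exactly the efficient sets.

In a **round** of an auction, the auctioneer announces some $p\in\mathbb B$ and each agent reports one demand set. We assume that reports are truthful. Huang (2024, Section 4.1) showed that no incentive-compatible mechanism always selects a stable outcome.

### 2.3 Gross complements

We assume throughout that primitive contracts are **gross complements**. Equivalently (see Huang, 2024, Lemma 3), each valuation is supermodular:
$$v_i(S)+v_i(T)\le v_i(S\cup T)+v_i(S\cap T).$$

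**Lemma 1** (Rostek and Yoder, 2020; see Huang, 2024, Lemma 4). There is a largest efficient set. An outcome is stable if and only if its primitive contracts form this set and its payments agree with some equilibrium price vector.

## 3 Demand analysis

### 3.1 The strength of a complementarity

We add two symbols $\top$ and $\bot$, and regard every set of primitive contracts as containing $\top$ but not $\bot$. An **arc** of agent $i$ is a pair $e=(u,w)\neq(\top,\bot)$ with $u\in\Omega_i\cup\{\top\}$, $w\in\Omega_i\cup\{\bot\}$ and $u\ne w$. Arcs of different agents are distinct. Each agent has at most $\alpha=d(d+1)$ arcs, and there are at most $A=\kappa(d+1)$ arcs in all.

A set $S$ **cuts** $e$ if $u\in S$ and $w\notin S$. The **strength** of $e$ is
$$c_e(p)=\min\{f_i(S,p):S\text{ cuts }e\}.$$

**Lemma 2.** The loss $f_i(S,p)$ is at most the total strength of the arcs of agent $i$ that $S$ cuts.

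*Proof.* For each such arc $(u,w)$, let $S_{uw}$ attain its strength. Let $S_{\top\bot}$ be a demand set. Then $S=\bigcup_{u\in S}\bigcap_{w\notin S}S_{uw}$. The loss is nonnegative and submodular, so the loss of a union or an intersection is at most the sum of the losses. ∎

### 3.2 Testing arcs

For an arc $e=(u,w)$ of agent $i$, let $\chi_e\in\mathbb R^K$ have entry $-1$ at $(i,u)$, entry $1$ at $(i,w)$, and zeros elsewhere. Entries for $\top$ and $\bot$ are omitted. The price of $S\subseteq\Omega_i$ under this vector is
$$\chi_e(S)=1_S(w)-1_S(u)+1[u=\top].\tag{3.1}$$
To **test** $e$ at $p$ with level $\lambda>0$, we quote agent $i$ her part of $p+\lambda\chi_e$. The arc **breaks** if her report cuts it, and **holds** otherwise.

**Lemma 3.** If $e$ breaks, then $c_e(p)\le2\lambda$. If $e$ holds, then $c_e(p)\ge\lambda$.

*Proof.* The report minimizes $f_i(S,p)+\lambda(1_S(w)-1_S(u))$. The minimum over sets that cut $e$ is $c_e(p)-\lambda$. Every other set has a nonnegative value, and a demand set at $p$ has value at most $\lambda$. ∎

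These quotes are not balanced, but balancing them costs only a constant factor.

**Lemma 4.** Let $p\in\mathbb B$. Suppose each agent is to be quoted prices that differ from $p_i$ in at most two coordinates. Then five rounds suffice.

*Proof.* For each changed coordinate, choose another signatory to absorb the change, and join the two agents by an edge. Any $k$ agents span at most $2k$ edges, so every subgraph has a vertex of degree at most four. The graph therefore has a proper coloring with five colors. Serve one color in each round. ∎

In particular, all arcs can be tested in $5\alpha$ rounds.

### 3.3 Verifying approximate equilibrium price vectors

Test all arcs at $p\in\mathbb B$ with level $\lambda$. We say that $p$ **passes** if some $\Phi\subseteq\Omega$ cuts only arcs that break.

**Lemma 5.** If $p$ passes, then $G(p)\le2A\lambda$. If $G(p)<\lambda$, then $p$ passes.

*Proof.* The first claim follows from Lemmas 2 and 3. For the second, every arc cut by an efficient set has strength at most $G(p)$, and so it breaks. ∎

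## 4 The dynamic auction

### 4.1 A lower bound

A **cycle** through agent $i$ is a sequence $i\,w^1i^1w^2\cdots i^{k-1}w^k\,i$ with $k\ge2$, in which each primitive contract involves the two agents next to it. Apart from the two ends, all terms are distinct.

**Theorem 1.** Suppose some agent lies on $\nu\ge1$ cycles, no two of which share a primitive contract. Consider an auction that uses at most $R$ rounds and finds a stable outcome with probability at least $1/2$, for all supermodular integer valuations bounded by $M$. Then
$$R\ge\frac{\nu\log M}{\log 8\nu}-3\nu .$$
This holds even if prices may be unbalanced and agents report all their demand sets.

The proof is in Section 5.1. Suppose all primitive contracts are bilateral, agent $i$ has $d\ge2$ of them, and the other agents are connected without her. Then we can take $\nu=\lfloor d/2\rfloor$. To see this, fix a spanning tree on the other agents. Pair up $2\lfloor d/2\rfloor$ of her primitive contracts so that the tree paths between paired counterparties have the least total length. Two paths with a common edge could be paired differently to reduce this length, so the paths share no edge.

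### 4.2 Price adjustment along a flow

**Lemma 6.** Given $p\in\mathbb B$ and a positive bound $\Gamma\ge G(p)$, the auctioneer can find, in $O(\alpha\log\log4\kappa)$ rounds, a vector $p'\in\mathbb B$ with
$$G(p')\le\Big(1-\frac1{8\alpha}\Big)\Gamma\qquad\text{and}\qquad\|p'-p\|\le G(p)-G(p').$$

*Proof.* Let $\delta=\Gamma/(4A)$, and use the levels $2^j\delta$ with $0\le j\le\lceil\log4A\rceil$. Give each arc a capacity $b_e$ as follows. If $e$ breaks at the lowest level, let $b_e=0$. Otherwise, if it holds at the highest level, let $b_e$ be that level. In the remaining case, bisection over $j$ finds a level $b_e$ such that $e$ holds at $b_e$ and breaks at $2b_e$. By Lemma 3, $b_e\le c_e(p)$, and either $b_e\ge\Gamma$ or $c_e(p)\le4b_e+2\delta$.

The arcs form a network on $\Omega\cup\{\top,\bot\}$. Take an acyclic maximum flow $\phi$ from $\top$ to $\bot$, and let $F$ be its value. Some $\Phi$ cuts arcs of total capacity $F$. Either one of these capacities is at least $\Gamma$, or Lemma 2 gives $G(p)\le4F+2A\delta$. In both cases,
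$$G(p)\le4F+\Gamma/2.\tag{4.1}$$

Let $p'=p+\alpha^{-1}\sum_e\phi_e\chi_e$. Flow conservation makes $p'$ balanced. At most $F$ units pass through any vertex, so $\|p'-p\|\le F/\alpha$.

Let $F_i$ be the flow on the arcs of agent $i$ that leave $\top$. Each of her arcs cut by a set $S$ carries at most $f_i(S,p)$. Hence (3.1) gives
$$U_i(S,p')\le V_i(p)-f_i(S,p)+\frac1\alpha\sum_{e\text{ of }i\text{ cut by }S}\phi_e-\frac{F_i}\alpha\le V_i(p)-\frac{F_i}\alpha .$$
Thus $G(p')\le G(p)-F/\alpha$. Together with (4.1), this proves both claims. ∎

We call this step a **flow adjustment**. Any sequence of flow adjustments from $p$ moves prices by at most $G(p)$ in total, and an infinite sequence drives the gap to zero. Consequently,
$$\text{some equilibrium price vector lies within distance }G(p)\text{ of }p.\tag{4.2}$$

**Lemma 7.** Suppose valuations are integers and $G(p)\le\varepsilon_0=1/(8\alpha d)$. Then $5\alpha+1$ more rounds yield a stable outcome.

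*Proof.* Obtain a demand set $S_i^0$ at $p$ from each agent, and test all arcs with level $1/(4\alpha)$. If $S\subseteq\Omega_i$ cuts an arc that holds, then $f_i(S,p)\ge1/(4\alpha)$. By (2.1), $S$ is not a demand set at any price vector within $\varepsilon_0$ of $p$.

For every other $S$, Lemmas 2 and 3 give $f_i(S,p)\le1/2$. Since valuations are integers, $f_i(S,p)$ is then the fractional part of $p_i(S)-p_i(S_i^0)$.

The auctioneer therefore knows all demand sets at all prices within $\varepsilon_0$ of $p$. By (4.2), she can select an equilibrium price vector there, together with the largest set that it supports. Lemma 1 shows that the resulting outcome is stable. ∎

### 4.3 Price jumps

The next proposition treats a market in which every arc is either unbreakable or negligible. Put $\Lambda=\kappa^{C\kappa}$ for a sufficiently large absolute constant $C$, and put $\eta=\Lambda^{-4}$.

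**Proposition 1.** Let $\mathcal H$ be a known set of arcs. Let $\mathcal D_i$ be the family of subsets of $\Omega_i$ that cut no arc of agent $i$ in $\mathcal H$, and suppose some $\Phi$ has $\Phi_i\in\mathcal D_i$ for all $i$. Let $a\in\mathbb B$ be unknown, with $\|a\|\le1$. Suppose that each agent answers any $h\in\mathbb B$ with $\|h\|\le\Lambda$ by a member of $\mathcal D_i$ that maximizes $(a_i-h_i)(S)$ over $\mathcal D_i$ up to an error $\eta$.

Then in $O\big(\frac d{\log2d}\log\Lambda\big)$ rounds the auctioneer can find $h\in\mathbb B$ with $\|h\|\le\Lambda$ and
$$\sum_i\max_{S\in\mathcal D_i}(a_i-h_i)(S)\le\Lambda\eta .$$

The proof is in Section 5.2. The auctioneer does not know whether the actual market has this form at the current scale. She acts as if it does, and then checks the result.

### 4.4 The formal procedure of the auction

Fix a precision $\varepsilon\in(0,1]$. For integer valuations, take $\varepsilon=\varepsilon_0$.

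**Step 0.** At $p=0$, test all arcs with levels $\lambda=2,4,16,256,\dots$ until they all break. Set $\Gamma=2A\lambda$.

Starting from this pair $(p,\Gamma)$, run the following two procedures separately, in alternate rounds.

**Procedure F.** Repeatedly make a flow adjustment and multiply $\Gamma$ by $1-1/(8\alpha)$.

**Procedure J.** Repeat the following stage.

1. Test all arcs at $p$ with level $\Lambda\Gamma$. Let $\mathcal H$ be the set of arcs that hold.
2. Run the method of Proposition 1, announcing $p+2\Gamma h$ whenever it asks about $h$. Abandon the run if it cannot proceed or would exceed its bounds on rounds or prices.
3. If the run returns $h$ and $p+2\Gamma h$ passes with level $\Gamma/(2A\Lambda^2)$, replace $p$ by this vector. Otherwise the stage **fails**. In that case, make flow adjustments from $p$ until the bound on the gap is at most $\Gamma/\Lambda^2$.
4. Replace $\Gamma$ by $\Gamma/\Lambda^2$.

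Stop when either procedure has $\Gamma\le\varepsilon$, and take its price vector. For integer valuations, finish by Lemma 7.

**Theorem 2.** Suppose primitive contracts are gross complements and agents report truthfully. The auction is deterministic and does not need to know $M$.

(i) If valuations are integers, it finds a stable outcome within the number of rounds in (1.1).

(ii) For real valuations, it finds a balanced price vector within $\varepsilon$ of an equilibrium price vector. The number of rounds is bounded by (1.1) with $M/\varepsilon$ in place of $M$.

*Proof.* By Lemmas 5 and 6, both procedures maintain $G(p)\le\Gamma$. The output is therefore correct, by (4.2) and Lemma 7. It remains to count rounds.

Strengths at zero prices are at most $2M$. So Step 0 ends with a bound $\Gamma_0\le8AM^2$, after $O(d^2\log\log4M)=O(d^4+\log M)$ rounds. Procedure F needs $O(\alpha\log(\Gamma_0/\varepsilon))$ adjustments, which gives the second bound in (1.1).

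Now let Procedure J run to its end. By (4.2), fix an equilibrium price vector $p^*$ whose distance from the final prices is at most the final bound on the gap. We claim that a stage starting from $(p,\Gamma)$ can fail only if some arc satisfies
$$\Gamma/\Lambda^5<c_e(p^*)<\Lambda^2\Gamma.\tag{4.3}$$

Suppose the stage fails and no arc satisfies (4.3). This stage moves prices by at most $\Gamma$. The $j$th stage after it moves them by at most $2\Lambda^{1-2j}\Gamma$. Hence $\|p^*-p\|\le2\Gamma$, and $a=(p^*-p)/(2\Gamma)$ has norm at most one.

By (2.1), strengths at $p$ and $p^*$ differ by at most $2d\Gamma$. Lemma 3 then shows that $\mathcal H$ consists exactly of the arcs with $c_e(p^*)\ge\Lambda^2\Gamma$. An efficient set cuts none of them. We have
$$U_i(S,p+2\Gamma h)=V_i(p^*)-f_i(S,p^*)+2\Gamma(a_i-h_i)(S).$$
Outside $\mathcal D_i$, the loss $f_i(S,p^*)$ is at least $\Lambda^2\Gamma>2\Gamma d(\Lambda+1)$. So all demand sets lie in $\mathcal D_i$ when $\|h\|\le\Lambda$. On $\mathcal D_i$, the loss is at most $\alpha\Gamma/\Lambda^5\le2\Gamma\eta$, by Lemma 2.

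The hypotheses of Proposition 1 therefore hold, and its output satisfies
$$G(p+2\Gamma h)\le2\Gamma\Lambda\eta<\Gamma/(2A\Lambda^2).$$
By Lemma 5 this vector passes. This contradiction proves the claim.

Each arc satisfies (4.3) in at most four stages, so at most $4A$ stages fail. Each failure costs $O(\alpha\log\Lambda)$ flow adjustments. All failures together cost $O(d^5\kappa^2\log^2\kappa)$ rounds.

Apart from these adjustments, a stage takes $O\big(\frac d{\log2d}\log\Lambda\big)$ rounds. There are at most $1+\log(\Gamma_0/\varepsilon)/(2\log\Lambda)$ stages. This gives the first bound in (1.1). ∎

Theorems 1 and 2 show that in every market with $\nu$ of order $d$, the least possible number of rounds is $\Theta(d\log M/\log2d)$ once $\log M$ exceeds a fixed polynomial in $\kappa$.

## 5 Appendix

### 5.1 Proof of Theorem 1

The bound is negative if $M<2\nu^2$. Otherwise let $H=\lfloor M/(2\nu^2)\rfloor\ge M/(4\nu^2)$. Let $i$ be the given agent, and let $x_j,y_j$ be the first and last primitive contracts of the $j$th cycle. Put $P_j=\{x_j,y_j\}$ and $P=\bigcup_jP_j$.

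Let $\operatorname{inv}(S)$ count the pairs $(u,w)$ with $u\in S\cap P_k$ and $w\in P_j\setminus S$ for some $j<k$. For $z\in\{0,\dots,H-1\}^\nu$, set
$$v_i(S)=\sum_jz_j\big(1_S(x_j)-1_S(y_j)\big)-H\operatorname{inv}(S).$$
Every other agent loses $H$ for each cycle on which she signs exactly one of the two primitive contracts next to her. Cut functions are submodular, so all these valuations are supermodular. They are bounded by $2\nu^2H\le M$.

*The stable outcome determines $z$.* The aggregate valuation is never positive, because splitting $P_j$ costs some other agent on the $j$th cycle $H>z_j$. It is zero at $\Omega$, and at the union of the first $j$ cycles for each $j\ge0$. So a stable outcome signs all of $\Omega$, at prices $p$ that support all these sets.

The utility of agent $i$ is separable between $P$ and the rest of $\Omega_i$. Hence each $P_1\cup\dots\cup P_j$ is optimal among the subsets of $P$. This gives $p_i^{x_j}+p_i^{y_j}=0$, $z_j\le p_i^{x_j}$ and $-z_j\le p_i^{y_j}$. Thus $p_i^{x_j}=z_j$.

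*Few reports are possible.* In any round, the only information about $z$ is the family of subsets of $P$ that are optimal for agent $i$. Fix the prices, and call a subset of $P$ *possible* if it is optimal for some $z$.

Let $S\ne T$ be possible sets of equal size, optimal for $z$ and $z'$ respectively. Put $m=|S\setminus T|$. Let $k\ge m(m-1)$ count the pairs in $(S\setminus T)\times(T\setminus S)$ whose members lie in different sets $P_j$. Then
$$\operatorname{inv}(S)+\operatorname{inv}(T)-\operatorname{inv}(S\cap T)-\operatorname{inv}(S\cup T)=k.$$
Compare $S$ with $S\cap T$ under $z$, and $T$ with $S\cup T$ under $z'$. Adding the two inequalities gives $Hk\le(H-1)m$. Hence $m=1$ and $k=0$, so $S$ and $T$ differ by exchanging some $x_j$ and $y_j$. No three sets are pairwise related in this way. There are thus at most two possible sets of each size, and at most $4\nu$ in all.

*Counting.* Keep track of the affine subspace $E\subseteq\mathbb R^\nu$ defined by the indifferences reported so far. If a report lowers $\dim E$ by $r\ge0$, encode it by a list of $r+1$ optimal sets whose indifferences cut out the new $E$ from the old one. The report is then exactly the family of sets whose utility equals that of the first listed set throughout the new $E$.

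Mark the last entry of each list. A whole run is now determined by a word of length $R+\nu$, padded if necessary, over an alphabet of $8\nu$ letters. Fix the random choices of the auction so that it succeeds for at least half of all $z$. Then $H^\nu\le2(8\nu)^{R+\nu}$, and taking logarithms gives the theorem. ∎

### 5.2 Proof of Proposition 1

We use the following device several times. Suppose the auctioneer announces $\theta g+h$, where $g$ is an integer vector, $\|h\|\le b$ and $\theta=d(b+1)+1$. Then each agent answers with a member of $\mathcal D_i$ that is cheapest under $g$. Comparisons among these sets are unaffected. We call this **confining** by $g$.

Confinements will be nested a bounded number of times. All prices, and all factors by which errors grow, will be $\kappa^{O(\kappa)}$ with constants independent of $C$. So they are at most $\Lambda$ when $C$ is large. Write $B=\log(2d/\eta)=O(\log\Lambda)$.

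#### Step 1: Blocks and links

For each agent $i$ and each $w\in\Omega_i$, add to $\mathcal H$ the arcs $(w,\top)$ and $(\bot,w)$ of agent $i$. No set cuts them, and (3.1) holds for them with a different constant term. Consider the strongly connected components of $\mathcal H$. No arc leaves $\Phi\cup\{\top\}$, so this set is a union of components.

Call an arc *cyclic* if its ends lie in one component. Adding up one directed cycle through each cyclic arc gives an integer circulation $\psi$. Put $g=\sum_e\psi_e\chi_e\in\mathbb B$. By (3.1), the cheapest members of $\mathcal D_i$ under $g$ are those that separate the ends of none of her cyclic arcs. Call this family $\mathcal D_i'$. It contains $\Phi_i$. From now on we confine by $g$.

The members of $\mathcal D_i'$ contain all her primitive contracts in the component of $\top$, and none in the component of $\bot$. Her cyclic arcs divide her other primitive contracts into connected pieces, which we call her **blocks**.

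Order her blocks by the transitive closure of the following relation: $x<y$ if one of her arcs goes from $y$ to a different block $x$. Such arcs run between different components, so this is a partial order. The members of $\mathcal D'_i$ correspond exactly to the **ideals**, that is, the downward closed sets of blocks. A block $x$ of agent $i$ has the value $a_x=a_i(x)$.

It suffices to estimate every $a_x$ within $\kappa^{O(\kappa)}\eta$. Indeed, choose $\hat a\in\mathbb B$ with $\|\hat a\|\le1$ that fits all the estimates within their error bounds. Such a vector exists, since $a$ is one. Return $h=\hat a+3dg$. Then $(a_i-h_i)(S)$ attains its maximum over $\mathcal D_i$ in $\mathcal D_i'$. That maximum exceeds the value at $\Phi_i$ by at most the sum of $|a_x-\hat a_x|$ over her blocks. Finally, $\sum_i(a_i-h_i)(\Phi_i)=0$ by balance.

To change the prices of blocks in a balanced way, fix a cyclic order on each $N(w)$. For each block, pick a primitive contract $w$ in it, and join the block to the next signatory's block containing $w$. Keep a spanning forest of this graph, and call its edges **links**.

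A link joins blocks of different agents in the same component. Each agent meets at most $2d$ links. Every block meets a link, and we designate one such link as its **own**. A payment along a link raises the price of the shared primitive contract at the paying end and lowers it equally at the receiving end.

#### Step 2: Learning one window

Steps 2–4 are used only when $d$ exceeds a large absolute constant. Put $s=\lfloor d^{1/8}\rfloor$ and $T=\lceil d/s\rceil$. List each agent's blocks so that lower blocks precede higher ones. Cut the list into at most $T$ **windows**, each of at most $s$ consecutive blocks.

**Lemma 8.** Suppose the auctioneer can price the blocks of a window $Z$ freely, and observes an ideal of $Z$ that is optimal up to $\eta$. Then $O(sB/\log s)$ rounds, with prices of size $d^{O(1)}$, determine every $a_x$ with $x\in Z$ within $2^s\eta$.

*Proof.* Write ${\downarrow}x=\{y\in Z:y\le x\}$. Remove disjoint chains of size at least $\sqrt s$ from $Z$ for as long as possible. Grouping the remaining blocks by height gives fewer than $\sqrt s$ antichains.

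For an antichain, confine the answers so that they contain all blocks strictly below its members and omit all other blocks outside it. The agent then decides separately on each member. Simultaneous bisection finds their values within $2\eta$ in $O(B)$ rounds.

For a chain $x_1<\dots<x_k$, charge one unit for each block outside the chain. Refund that unit on the lowest chain block above it, if there is one. Every ideal then has a nonnegative price, and the price is zero exactly for $\emptyset,{\downarrow}x_1,\dots,{\downarrow}x_k$. Confine the answers to these sets. The prices of $x_1,\dots,x_k$ now let us price the sets ${\downarrow}x_j$ arbitrarily.

Let $b_j$ be the value of ${\downarrow}x_j$. Suppose we know that
$$l_j-\eta\le b_j\le l_j+\delta+\eta\quad\text{for all }j.\tag{5.1}$$
Initially this holds with $l_j=-d$ and $\delta=2d$.

Run a clock $\tau$ down through $(k-1)\delta/k,\dots,\delta/k$, starting with all $j$ active. Price ${\downarrow}x_j$ at $l_j+\tau$ while $j$ is active, and at $2d$ afterwards.

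- If the answer is $\emptyset$, then $b_j\le l_j+\tau+\eta$ for all active $j$. Lower the clock, or stop if it is at its last value.
- If the answer is ${\downarrow}x_j$, then $b_j\ge l_j+\tau-\eta$. The preceding empty answer, or (5.1) if there was none, gives $b_j\le l_j+\tau+\delta/k+\eta$. Add $\tau$ to $l_j$ and deactivate $j$.

After at most $2k$ rounds, (5.1) holds with $\delta/k$ in place of $\delta$. So $O(kB/\log k)=O(kB/\log s)$ rounds find all $b_j$ within $2\eta$.

For each $x\in Z$ we now know either $a_x$ or the value of ${\downarrow}x$, within $2\eta$. Solving this triangular system gives errors of at most $2^s\eta$. ∎

#### Step 3: Scheduling the windows

Call $u\notin Z$ a **lower neighbor** of a window $Z$ if it lies below some block of $Z$. In that case let $Y(u,Z)$ be the set of blocks $x\ge u$ that precede $Z$. Define **upper neighbors** symmetrically, with $Y(u,Z)$ the set of blocks $x\le u$ that follow $Z$. In both cases $u\in Y(u,Z)$. Give $Z$ the weight
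$$\omega(Z)=\#\{\text{links meeting }Z\}+\sum_{u\text{ a neighbor of }Z}\frac1{|Y(u,Z)|}.$$

As $Z$ runs through the windows of which a fixed $u$ is a lower neighbor, $|Y(u,Z)|$ strictly increases. The symmetric statement holds for upper neighbors. So the windows of one agent have total weight at most $2d+2d(1+\ln d)$. Call $Z$ **light** if $\omega(Z)\le s^2$. Each agent has only $O(d\log d/s)=O(d/\log d)$ blocks outside light windows.

A **slot** selects at most one window of each agent, and either directs each link or leaves it idle. For a selected window $Z$, a **lower anchor** is a block preceding $Z$ whose own link points to it. An **upper anchor** is a block following $Z$ whose own link points away from it. The slot is **good** if every selected window $Z$ satisfies two conditions:

(a) every link meeting $Z$ is idle and meets no other selected window;

(b) for every neighbor $u$ of $Z$, the set $Y(u,Z)$ contains an anchor.

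**Lemma 9.** There are $32T$ good slots that together select every light window.

*Proof.* A light window $Z$ *claims* every link that meets it, and asks that the link be idle. It also claims the own link of every neighbor $u$ with $|Y(u,Z)|\le s$, and asks for the direction that makes $u$ an anchor. Thus $Z$ claims at most $s\,\omega(Z)\le s^3$ links. Each link is claimed by at most $2s+1$ windows of either of its agents.

Form $T$ slots at random. Each agent independently assigns her windows to distinct slots by a uniform cyclic shift. Each link independently receives a uniform default direction. In a given slot, an unclaimed link takes its default direction, a link claimed once does as asked, and a link claimed twice is idle.

A light window *succeeds* if it satisfies (b) and no other window in its slot claims a link that it claims. Selecting the successful windows gives good slots.

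Fix a light window $Z$ and condition on its slot. Each link of its agent is claimed from the other end with probability at most $(2s+1)/T\le\beta$, where $\beta=3s^2/d\le1/4$. So a claim of $Z$ is contested with probability at most $s^3\beta$. If none is contested, (b) holds for the neighbors with $|Y(u,Z)|\le s$.

Now take a neighbor $u$ with $\rho=|Y(u,Z)|>s$. The blocks of $Y(u,Z)$ have $\rho$ distinct own links. Let $X$ be the number of these links that other agents claim. It is a sum of independent terms in $[0,s^3]$, one for each agent. Hence $\mathbb EX\le\beta\rho$ and $\operatorname{Var}X\le s^3\beta\rho$. Chebyshev's inequality gives
$$\Pr(X\ge\rho/2)\le16s^3\beta/\rho .$$
Each of the other $\rho-X$ links is either directed by $Z$ so as to give an anchor, or has its default direction. So, given $X<\rho/2$, the probability that $Y(u,Z)$ has no anchor is at most $2^{-s/2}$.

Sum over the neighbors and use $\omega(Z)\le s^2$. For large $d$, the probability that $Z$ does not succeed is at most
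$$s^3\beta+16s^5\beta+d\,2^{-s/2}\le52\,d^{-1/8}.$$

Repeat the construction 32 times independently. The event that $Z$ never succeeds has probability at most $\pi=52^{32}d^{-4}$. It depends only on the default directions of its agent's links, on her shifts, and on the shifts of the agents linked to her. So it is independent of the family of all such events for agents more than two links away. There are at most $D=(1+2d+4d^2)T\le7d^3$ events outside that family, including itself.

The Lovász local lemma (Alon and Spencer, 2016, Chapter 5) states that in this situation, with positive probability none of the events occurs, provided $\mathrm e\pi D\le1$. This inequality holds for large $d$. ∎

The slots depend only on $\mathcal H$, so the auctioneer can choose them deterministically and without asking anything.

#### Step 4: Shielding the windows

**Lemma 10.** In a good slot, the method of Lemma 8 can be run on all selected windows simultaneously with balanced prices.

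*Proof.* For an agent with a selected window $Z$, let $P$ be the set of blocks weakly below a lower anchor. Let $Q$ be the set of blocks weakly above an upper anchor. Then $P$ precedes $Z$ and $Q$ follows it. For other agents let $P=Q=\emptyset$.

Start a walk at each lower anchor. Pay the anchor one unit along its own link. If the paying block $y$ belongs to its agent's set $P$, continue from one of her lower anchors $x'\ge y$. Otherwise stop.

The walk ends. A move with $x'>y$ goes strictly upward in the acyclic order of the components. Moves with $x'=y$ stay in one component and follow directed links backward in a forest.

Symmetrically, start a walk at each upper anchor, which pays one unit along its own link. If the receiving block $y$ lies in its agent's set $Q$, continue from an upper anchor $x'\le y$. Let $g'\in\mathbb B$ be the sum of all payments in all walks.

For each agent, $g'$ is a sum of terms of the following kinds:

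- a subsidy on a lower anchor, or a charge on an upper anchor;
- a charge on $y$ with an equal subsidy on $x'\ge y$, where $x',y\in P$;
- a subsidy on $y$ with an equal charge on $x'\le y$, where $x',y\in Q$;
- a charge on a block outside $P$, or a subsidy on a block outside $Q$.

Replace an ideal $J$ by the ideal $J'=(J\cup P)\setminus Q$. Terms of the first and last kinds do not increase. Terms of the other two kinds are nonnegative on $J$ and zero on $J'$. If $J'\ne J$, then $J$ omits a lower anchor or contains an upper anchor, so some term strictly decreases. After confining by $g'$, every answer therefore contains $P$ and avoids $Q$.

By (b), every answer contains all lower neighbors of $Z$ and no upper neighbor. Its intersection with $Z$ can thus be replaced by any ideal of $Z$, and the result is still an ideal. By (a), $g'$ vanishes on $Z$. So the intersection is an ideal of $Z$ that is optimal up to $\eta$.

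Finally, price each block of $Z$ by a payment along its own link. By (a), this changes no price in another selected window. ∎

Steps 2–4 take $O(TsB/\log s)=O(dB/\log d)$ rounds. They leave each agent with $O(d/\log2d)$ blocks of unknown value. This last statement is also true when $d$ is bounded and these steps are skipped.

#### Step 5: The remaining blocks

Number the links, and let $g''\in\mathbb B$ be obtained by paying $2^j$ along the $j$th link, in either direction. Each link meets at most one block of a given agent. So her ideals have distinct prices under $g''$. Below, "cheaper" refers to these prices.

Fix an agent. A **prescription** $\sigma$ specifies, for at most two of her blocks, whether they are included. If some ideal satisfies $\sigma$, let $J_\sigma$ be the cheapest one. Let $J_0$ be her cheapest ideal.

**Lemma 11.** The vectors $1_{J_\sigma}-1_{J_0}$ span the space of all vectors indexed by her blocks.

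*Proof.* Suppose $\xi\ne0$ is orthogonal to all of them. Consecutive initial segments of her list are ideals that differ in one block, so $\xi(J)=\sum_{x\in J}\xi_x$ is not constant on ideals. Let $J^*$ be the cheapest ideal with $\xi(J^*)\ne\xi(J_0)$. Call an ideal *cheap* if it is cheaper than $J^*$.

Suppose $J^*$ contains a cheap ideal, and let $L_1,\dots,L_k$ be the maximal cheap ideals inside $J^*$. If $J\subseteq J^*$ is cheap and $J\not\subseteq L_j$, then $J\cup L_j$ is not cheap. Hence
$$g''(J\cap L_j)=g''(J)+g''(L_j)-g''(J\cup L_j)<g''(J^*).$$
By induction, every intersection of some of the $L_j$ is cheap, and so has $\xi$-value $\xi(J_0)$. By inclusion and exclusion, their union has this value too, so the union is not $J^*$. Thus some $u\in J^*$ lies in no cheap ideal inside $J^*$.

Apply the same argument to complements. If some cheap ideal contains $J^*$, then some $w\notin J^*$ lies in every cheap ideal that contains $J^*$.

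Let $\sigma$ include $u$ and exclude $w$, insofar as they have been defined. If an ideal $J$ satisfies $\sigma$, then neither $J\cap J^*$ nor $J\cup J^*$ is cheap. Therefore
$$g''(J)=g''(J\cap J^*)+g''(J\cup J^*)-g''(J^*)\ge g''(J^*).$$
So $J^*=J_\sigma$, which contradicts the choice of $\xi$. ∎

Each difference $a(J_\sigma)-a(J_0)$ can be measured by at most two bisections. Let $\sigma'$ be obtained from $\sigma$ by dropping its condition on a block $x$. If $J_{\sigma'}\ne J_\sigma$, then exactly one of these two ideals contains $x$.

Quote $(d+1)g''$, together with a variable price on $x$ and a prohibitive charge or subsidy that enforces $\sigma'$. The answer is $J_\sigma$ or $J_{\sigma'}$. It compares $a(J_\sigma)-a(J_{\sigma'})$, up to $\eta$, with a threshold of the auctioneer's choice. So $O(B)$ quotes find this difference within $2\eta$. Repeat with $\sigma'$ if it is not empty. Each quote changes at most two coordinates of a common balanced vector, so Lemma 4 lets all agents proceed together.

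By Lemma 11, we can complete the unit vectors of an agent's known blocks to a basis, using $O(d/\log2d)$ vectors $1_{J_\sigma}-1_{J_0}$. Measuring their values takes $O(dB/\log2d)$ rounds. The basis matrix has entries in $\{0,\pm1\}$, so its inverse has entries of size at most $d!$.

Every $a_x$ is now known within $\kappa^{O(\kappa)}\eta$. By Step 1, this proves Proposition 1. ∎
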